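\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcounter{claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claim}{\refstepcounter{claim}\par\medskip\noindent{\it Claim~\theclaim.~}\rm}{\par\smallskip}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclaim.~}}{$\,\triangleleft$\par\medskip}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\up}{\uparrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pdet}{pdet}

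\title{Almost Every Graph Is Close to a Graph\\ Determined by Its Laplacian Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a graph \emph{determined} if no non-isomorphic graph has the same Laplacian spectrum. The Laplacian version of Haemers' conjecture says that almost all graphs are determined, but the published lower bounds on the number of such graphs are only exponential. We prove that almost every graph on $N$ vertices becomes determined after its edges are changed at $o(N)$ vertices. Consequently, there are $2^{(1-o(1))\binom N2}$ determined graphs on $N$ vertices, which is the conjecture on the logarithmic scale. The proof attaches a few arms to a random graph. The arms can be recognized from the spectrum, and they act as a lossless hash function for the walk counts between their points of attachment. These counts determine the graph.
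\end{abstract}

\section{Introduction}\label{s:intro}

For a graph $G$, let $|G|$ be its number of vertices, $A_G$ its adjacency matrix, and $L_G$ its Laplacian matrix. We put $P_G(z)=\det(zI-L_G)$ and list the eigenvalues of $L_G$ as $0=\lambda_1\le\lambda_2\le\cdots$. The words \emph{spectrum} and \emph{cospectral} refer to $L_G$ unless another matrix is named.

Attaching $|G|-\deg v$ loops to each vertex $v$ produces a regular multigraph with adjacency matrix $|G|I-L_G$. We call its walks \emph{lazy}. For graphs of a given order, $P_G$ carries the same information as the total numbers of closed lazy walks of all lengths. If $T$ is a rooted graph and $e$ is the basis vector of its root, then the closed lazy walks from the root are similarly encoded by
$$
R_T(z)=e^\top(L_T-zI)^{-1}e.
$$

\begin{definition}
A graph $G$ is \emph{determined} if $P_H=P_G$ implies $H\cong G$. A rooted graph $T$ is \emph{decisive} if the equalities $P_S=P_T$ and $R_S=R_T$ imply that $S$ and $T$ are isomorphic as rooted graphs.
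\end{definition}

Notions of this kind appear in several lines of research.

\smallskip

\textit{Spectral characterization.}
Almost every tree shares its adjacency spectrum with another tree \cite{Schwenk}. For general graphs the opposite is expected: van Dam and Haemers \cite{vDH} suggested, and Haemers \cite{Haemers} conjectured, that almost all graphs are determined by their spectrum. The question is studied for both the adjacency and the Laplacian matrix \cite{vDH,HS}. Hammer and Kelmans \cite{HK} showed that the exponentially many threshold graphs are determined by the Laplacian spectrum. Koval and Kwan \cite{KK} obtained an exponential lower bound for the adjacency spectrum. They list a superexponential bound as an open problem, for the Laplacian as well.

\smallskip

\textit{Counting walks from a vertex.}
Fuhlbr\"uck, K\"obler, Verbitsky, and Zhukovskii \cite{FKVZ} call a vertex decisive if its walk counts identify the rooted graph, and our term is modelled on theirs. They prove that all vertices are decisive in a graph that is determined by its adjacency spectrum and has an irreducible characteristic polynomial. Their average-case conclusion thus depends on Haemers' conjecture. We go in the opposite direction and use walk counts at a few vertices to prove that graphs are determined by one spectrum.

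\smallskip

\textit{Richer invariants.}
If the adjacency spectrum of the complement is also given, then two graphs with the same data are typically conjugate by a \emph{rational} orthogonal matrix. This is the basis of the arithmetic method of Wang and Xu \cite{WX,Wang}. Xiang \cite{Xiang} recently proved that almost all graphs are determined by these two spectra. A single spectrum provides no rational matrix, so the method does not apply to it directly.

\smallskip

We say that \emph{almost every graph} has a property if the fraction of labeled $N$-vertex graphs with this property tends to 1. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, almost every graph on $N$ vertices can be turned into a determined graph by adding and removing edges incident to a set of at most $\varepsilon N$ vertices.
\end{theorem}

The determined graphs so obtained induce at least $(1-o(1))2^{\binom n2}$ different labeled graphs on their $n\ge(1-\varepsilon)N$ untouched vertices, and each isomorphism class accounts for only $2^{O(N\log N)}$ of these. We get the following consequence.

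\begin{corollary}\label{cor:count}
The number of non-isomorphic $N$-vertex graphs determined by their Laplacian spectrum is $2^{(1-o(1))\binom N2}$.
\end{corollary}

The exponent is optimal, since it matches the number of all graphs. We do not prove that almost all graphs are themselves determined. Nor do we obtain the adjacency version of Theorem~\ref{thm:main}: our argument needs the fact that vertices of small degree push Laplacian eigenvalues out of the bulk of the spectrum.

The graphs in Theorem~\ref{thm:main} consist of a random \emph{core} and a bounded number of \emph{arms}. Each arm is a long path with a dense graph at its far end. The proof has four ingredients.

\smallskip

\textit{\textbf{Decisive rooted graphs.}}
Section~\ref{s:decisive} gives operations that preserve decisiveness. They let us string arbitrary small decisive graphs together inside an arm.

\smallskip

\textit{\textbf{A few vertices of a random graph.}}
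Section~\ref{s:ports} shows the following.
\begin{itemize}
\item With probability arbitrarily close to 1, the lazy walk counts between a bounded number of vertices determine a random graph.
\end{itemize}
The lattice argument goes back to \cite{WX}. The probabilistic part uses rank increments as in \cite{CTV}, the Fourier method of Hal\'asz \cite{Halasz}, and the idea of restricting attention to the prime divisors of an already exposed minor, as in \cite{NW,Xiang}.

\smallskip

\textit{\textbf{Recognizing the arms.}}
Section~\ref{s:arms} deals with the shape of a cospectral mate.
\begin{itemize}
\item Apart from a negligible set of graphs, every mate consists of the same arms attached to some core.
\end{itemize}
As in \cite{KK}, the matrix-tree theorem is used to force a structure. The dense ends of the arms are then identified by rounding certain power sums to integers.

\smallskip

\textit{\textbf{Arms that lose no information.}}
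The spectrum of the whole graph reveals only one linear combination of the polynomials that encode the walk counts in the core. An arm is much too short to separate these polynomials by their degrees. Section~\ref{s:hash} shows that it can separate them nevertheless.
\begin{itemize}
\item For almost every core, suitable arms give a combination shared by no other core.
\end{itemize}
In the language of \cite{GUV}, the arms form a lossless condenser. They are selected by a greedy rule resembling that of Kleitman and Winston \cite{KW}.

\smallskip

The last step needs arms that store a large constant number of bits per vertex. Section~\ref{s:proof} therefore runs the construction twice, and the graphs from the first round serve as letters in the second. We use interlacing, Weyl's inequalities and the matrix-tree theorem (see \cite{BH}), as well as Chernoff's bound, without further comment.

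\section{Decisive rooted graphs}\label{s:decisive}

The spectral measure of the Laplacian at a vertex of degree $d$ has mean $d$ and variance $d$. In particular, $R_T$ determines the degree of the root. If the roots of disjoint graphs $S$ and $T$ are joined by an edge, then the resulting graph has the polynomial
\begin{equation}\label{eq:edge}
P_SP_T(1+R_S+R_T).
\end{equation}

We use four operations on a rooted graph $T$.
\begin{itemize}
\item $\overline T$ is the complement, with the same root.
\item $T\vee K_g$ is obtained by adding $g$ vertices adjacent to all other vertices. The root is kept.
\item $T^\up$ is obtained by adding a new root adjacent only to the old one. We call this a \emph{pendant step} and write $T^{\up j}$ for $j$ such steps.
\item $T*Z$ is the disjoint union of $T$ and a rooted graph $Z$, with a new root adjacent to the two old roots.
\end{itemize}
Put $\phi_T=R_T/(1+R_T)=e^\top(L_T+ee^\top-zI)^{-1}e$. Taking the Schur complement at the root, we get
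\begin{equation}\label{eq:pendant}
\frac1{R_{T^\up}}=-z+\frac1{1+R_T},\qquad \frac1{R_{T*Z}}=2-z-\phi_T-\phi_Z.
\end{equation}
If the first formula takes $R_1,R_2$ to $R_1',R_2'$, then
\begin{equation}\label{eq:contract}
R_1'-R_2'=\frac{R_1'R_2'}{(1+R_1)(1+R_2)}\,(R_1-R_2).
\end{equation}
Let $m=|T|$ and $\tilde R_T=R_T+1/(mz)$. On the vectors orthogonal to the all-ones vector $\one$, we have $L_{\overline T}=mI-L_T$. It follows that $P_T$ and $P_{\overline T}$ determine each other and that
\begin{equation}\label{eq:compl}
\tilde R_{\overline T}(z)=-\tilde R_T(m-z),\qquad
\tilde R_{T\vee K_g}(z)=\tilde R_T(z-g)+\frac g{m(m+g)(m+g-z)}.
\end{equation}

\begin{lemma}\label{lem:ops}
If $T$ is decisive, then so are $\overline T$ and $T^\up$. If also $|T|\ge2$, then $T^{\up2}\vee K_g$ is decisive.
\end{lemma}

\begin{proof}
For the complement, use \eqref{eq:compl}. A graph with the same data $(P,R)$ as $T^\up$ has a root of degree 1, so it is of the form $S^\up$. By \eqref{eq:pendant} and \eqref{eq:edge}, $S$ has the data of $T$.

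The complement of $T^{\up2}\vee K_g$ consists of the connected decisive graph $\overline{T^{\up2}}$ and $g$ isolated vertices. The residue of $R$ at 0 gives the order of the component of the root, and the multiplicity of the eigenvalue 0 gives the number of components. Hence a graph with the same data consists of $g$ isolated vertices and a component with the data of $\overline{T^{\up2}}$.
\end{proof}

In particular, a path rooted at an end vertex is decisive.

\begin{lemma}\label{lem:junction}
Let $Z$ be a connected decisive graph of order $D$. Let $T$ be a decisive graph of order $m$ with $\lambda_2(T)\ge D+2$ whose root has degree at least $m-2$. If $m$ is large enough in terms of $D$, then $T*Z$ is decisive.
\end{lemma}

\begin{proof}
Asymptotic notation refers to $m\to\infty$ with $D$ fixed. Let $H$ have the data of $T*Z$. It is connected, and its root $u$ has two neighbors $a,a'$, of degrees $d\le d'$. Let $M$ be $L_H$ with the row and the column of $u$ deleted, and let $s=e_a+e_{a'}$. The data determine the spectrum of $M$ and show that
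$$
s^\top(M-zI)^{-1}s=\phi_T(z)+\phi_Z(z).
$$
Comparing $s^\top Ms$ and $\|Ms\|^2$ in the two graphs gives $d+d'=m+O(1)$ and $d^2+d'^2=m^2+O(m)$. Hence $d'=m-O(1)$, and all but $O(1)$ vertices are adjacent to $a'$.

Fix $t>0$ and let $\Gamma=(M+tI)^{-1}$. By Chebyshev's inequality, the spectral measure of $M$ at $a'$ has mass at most $4/d'$ below $d'/2$. Therefore $\Gamma_{a'a'}=o(1)$ and, since $\Gamma_{aa}\le1/t$, also $\Gamma_{aa'}=o(1)$. Likewise $\phi_T(-t)=o(1)$. Thus,
\begin{equation}\label{eq:Gaa}
\Gamma_{aa}=\phi_Z(-t)+o(1).
\end{equation}
As $(L_Z+ee^\top)\one=e$, we have $\phi_Z(0)=1$ and $\phi_Z'(0)=D$.

Suppose that $a$ and $a'$ are joined by a path in $H-u$. A shortest such path has length at most $c=O(1)$. For $x=\Gamma e_a$ we get
$$
x_a=x^\top(M+tI)x\ge x_a^2+(x_a-x_{a'})^2/c,
$$
so $\Gamma_{aa}\le c/(c+1)+o(1)$. For a small fixed $t$ this contradicts \eqref{eq:Gaa}. Hence $H=T'*Z'$, where $Z'$ is connected, is rooted at $a$, and has $O(1)$ vertices. There are finitely many possibilities for $Z'$, so \eqref{eq:Gaa} gives $\phi_{Z'}=\phi_Z$ for large $m$. In particular, $|Z'|=D$.

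The spectrum of $M$ consists of the $D$ eigenvalues of $L_Z+ee^\top$, one eigenvalue at most $1/m$, and eigenvalues at least $D+2$. The $D$ eigenvalues of $L_{Z'}+ee^\top$ are at most $D+1$ and bounded away from 0, so they are those of $L_Z+ee^\top$. This means that $P_{Z'}(1+R_{Z'})=P_Z(1+R_Z)$. Thus $Z'$ has the data of $Z$, and then $T'$ has the data of $T$.
\end{proof}

\section{A few vertices determine a random graph}\label{s:ports}

A \emph{ported graph} is a graph $G$ with a sequence of vertices $u_1,\dots,u_r$, called \emph{ports}, in which repetitions are allowed. Its \emph{profile} is the polynomial
$$
\Phi_G(z;\tau_1,\dots,\tau_r)=\det\Bigl(zI-L_G-\sum_i\tau_ie_{u_i}e_{u_i}^\top\Bigr),
$$
which has degree at most 1 in each $\tau_i$. We say that $G$ is \emph{generated} if the vectors $L_G^je_{u_i}$ generate the group $\bZ^{V(G)}$.

\begin{lemma}\label{lem:profile}
Let $X$ be generated, and let $G$ be obtained from $X$ by adding $s\ge0$ isolated vertices. Then each of $G$ and $\overline G$ is the only ported graph with its profile, up to isomorphism.
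\end{lemma}

\begin{proof}
Let $\mathbf R_{ij}=e_{u_i}^\top(L_G-zI)^{-1}e_{u_j}$. Since $\Phi_G=P_G\det(I+\mathrm{diag}(\tau)\mathbf R)$, the profile determines $P_G$, $\mathbf R_{ii}$ and $\mathbf R_{ij}^2$. It determines $\mathbf R_{ij}$ too, because $\mathbf R_{ij}(z)\ge0$ for $z<0$. The first formula in \eqref{eq:compl} holds for each entry of $\mathbf R$, so it is enough to consider $G$.

If $G'$ has the same profile, then $L_G^je_{u_i}\mapsto L_{G'}^je_{u_i'}$ extends to a linear isometry of $\bZ^{V(X)}$ into $\bZ^{V(G')}$ that intertwines the Laplacians. It takes basis vectors to basis vectors up to sign. The signs are positive at the ports. They agree along edges, since Laplacians have no positive off-diagonal entries, and every component of $X$ contains a port. Thus $X$ is isomorphic to a union of components of $G'$. The rest of $G'$ has no non-zero eigenvalue, so it has no edges.
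\end{proof}

\begin{theorem}\label{thm:generated}
For every $\delta>0$ there is $r$ such that, for all large $n$, the random graph $G(n,1/2)$ with its last $r$ vertices as ports is generated with probability at least $1-\delta$.
\end{theorem}

The rest of this section contains the proof. Let $r$ be a large even number. A \emph{place} is a pair $(p,\lambda)$, where $p$ is a prime and $\lambda\in\overline{\bF}_p$ is taken up to conjugacy. Its \emph{norm} is $q=|\bF_p(\lambda)|$, and there are at most $q$ places of norm $q$. If the graph is not generated, then the orthogonal complement of the vectors $L^je_{u_i}$ modulo some prime is a non-zero invariant subspace. Hence, at some place, the Laplacian $L$ has a $\lambda$-eigenvector vanishing at all ports.

Let $M_m$ be the principal submatrix of $L$ on $[m]=\{1,\dots,m\}$. We expose $M_1,M_2,\dots$ in turn. Let $a\in\{0,1\}^m$ describe the neighbors of the vertex $m+1$ in $[m]$. Conditionally on $M_m$, the entries of $a$ are independent, and $a_v=1$ with probability $\pi_v$ equal to the fraction of the vertices outside $[m]$ that are adjacent to $v$. Call $M_m$ \emph{good} if the following two conditions hold.
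\begin{itemize}
\item At most $m/200$ vertices $v\in[m]$ have $\pi_v\notin[1/4,3/4]$.
\item For every $U\subset[m]$ with $|U|\le m/100$, the submatrix with rows $[m]\setminus U$ and columns $U$ has full column rank modulo every prime.
\end{itemize}

With probability $1-o(1)$, all $M_m$ with $n/20\le m\le n-r/2$ are good. For the first condition this follows from Chernoff's bound. For the second, fix $U$ of size $t=\lfloor m/100\rfloor$ and take two disjoint sets of $s=\lfloor(m-t)/2\rfloor$ rows outside $U$. Over any field, a subspace of dimension $j$ contains at most $2^j$ zero-one vectors \cite{Odlyzko}. So each of the two $s\times t$ blocks has rank less than $t$ with probability at most $t2^{t-s}$. Apply this to the first block over the rationals, and then to the second block modulo each of the at most $n\log_2n$ primes dividing a non-zero maximal minor of the first. The resulting bound survives the union over the at most $2^{0.09m}$ sets $U$. Below, all events are tacitly intersected with the event that these matrices are good.

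\begin{claim}\label{cl:LO}
Let $M_m$ be good, and let $W\subseteq\ker(M_m-\lambda I)$ be an $\bF_q$-subspace of dimension $w\ge1$. Conditionally on $M_m$, the probability that $a\perp W$ is at most $\max(q^{-w/4},n^{-1/4})$.
\end{claim}

\begin{subproof}
The coordinatewise trace maps $W$ onto an $M_m$-invariant subspace $W'\subseteq\bF_p^m$, and $a\perp W$ implies $a\perp W'$. The map is injective, because $\mathrm{Tr}\,y=0$ gives $\mathrm{Tr}(\lambda^jy)=0$ for all $j$. Let $f=\dim W'$, so that $p^f=q^w$, and put $f'=\min(\lceil f/2\rceil,\lceil\log_2n\rceil)$.

Discard the coordinates with $\pi_v\notin[1/4,3/4]$. From the others, greedily choose disjoint $f'$-sets on each of which $W'$ projects onto $\bF_p^{f'}$. Let $U$ be the set of discarded and chosen coordinates when the process stops. The vectors of $W'$ supported on $U$ form a subspace of dimension greater than $f/2$. Hence there is $x\ne0$ such that both $x$ and $M_mx$ are supported on $U$. Goodness implies $|U|>m/100$, so we have chosen $s\ge n^{0.9}$ sets.

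For a chosen coordinate $v$, the Fourier coefficient of $a_v$ at $t\in\bF_p$ has absolute value at most $\psi(t)=\exp(-\frac38\sin^2(\pi t/p))$. Fourier inversion and H\"older's inequality bound our probability by
$$
\mathbb E_{x\in W'}\prod_{v\text{ chosen}}\psi(x_v)\le\Bigl(\frac1p\sum_{t\in\bF_p}\psi(t)^s\Bigr)^{f'}\le\Bigl(\frac1p+O(s^{-1/2})\Bigr)^{f'}.
$$
For large $n$, the last base is at most $\max(p^{-1/2},n^{-1/4})$, and the claim follows.
\end{subproof}

For a place $(p,\lambda)$, let $c_m=\dim\ker(M_m-\lambda I)$. We always have $c_{m+1}\le c_m+1$, and $c_{m+1}=c_m-1$ if $a$ is not orthogonal to the kernel. Put $m_1=n-r$.

\begin{claim}\label{cl:corank}
Fix $t\ge100$ and $j\ge1$, and let $n/20\le m'\le m/3$ and $m\le m_1$. Consider a set of places of norm at least $q$, and put $\xi=\max(q^{-25},n^{-1/4})$. The probability that some place of the set has $c_m>t+j$, while at each time $i\in[m',m]$ at most $B$ of them have $c_i>t$, is at most $3B\xi^{j/2}$.
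\end{claim}

\begin{subproof}
Let $[i,m]$ be the longest final segment of $[m',m]$ on which $c>t$, and let $h=m-i$. At time $i$ there are at most $B$ candidates for the place. By Claim~\ref{cl:LO}, each subsequent step fails to decrease $c$ with conditional probability at most $\xi\le2^{-25}$. If $i>m'$, then $c_i=t+1$, and at least $(h+j)/2$ steps fail. If $i=m'$, then $c_i\le m'\le h/2$, and at least $h/4$ steps fail. For large $n$, the probability is therefore at most
$$
B\sum_{h\ge0}2^h\xi^{(h+j)/2}+B(2\xi^{1/4})^{m-m'}\le3B\xi^{j/2}.
$$
\end{subproof}

For $0\le i\le r/2$, let $W_i$ consist of the vectors of $\ker(M_{m_1+i}-\lambda I)$ supported on $[m_1]$. Then $W_{i+1}=W_i\cap a^\perp$. We must show that $W_{r/2}=0$ at all places. By Claim~\ref{cl:LO}, if $\dim W_i\le w<s$, then the conditional probability that $W_{i+s}\ne0$ is at most
\begin{equation}\label{eq:ports}
s^w\min(q,n)^{-(s-w)/4}.
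\end{equation}

First take a prime $p_0\in(n,2n]$. At any time, at most $n$ places over $p_0$ have a non-zero kernel. Claim~\ref{cl:corank} with $t=100$, $j=24$ and $m'=\lceil n/20\rceil$ shows that, with probability $1-o(1)$, all places over $p_0$ have $c_m\le124$ for all $m\in[n/5,m_1]$. By \eqref{eq:ports}, with probability $1-o(1)$ they also have $W_{200}=0$.

In this case, for each $m\in[n/5,m_1]$, the module $\bF_{p_0}^m$ over $\bF_{p_0}[M_m]$ has 124 generators. Lift them to integer vectors with entries below $2n$. Their images under $I,M_m,\dots,M_m^{m-1}$ form a matrix with a non-zero maximal minor of absolute value at most $2^{n^3}$. Every place with $c_m>124$ lies over a prime dividing this minor, so there are at most $n^4$ such places. The same argument, applied to $M_{m_1+200}$ and the first 200 ports, shows that at most $n^4$ places have $W_{200}\ne0$.

Now consider the places of norm greater than $n$. Claim~\ref{cl:corank} with $t=124$, $j=40$, $B=n^4$ and $m'=\lceil n/5\rceil$ shows that, with probability $1-o(1)$, they all have $c_{m_1}\le164$. By \eqref{eq:ports} and the union bound over $n^4$ candidates, with probability $1-o(1)$ they all have $W_{400}=0$.

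Finally, treat each place of norm $q\le n$ separately. Use Claim~\ref{cl:corank} with $B=1$, $t=100$, $j=\lceil\sqrt r\,\rceil$, and then \eqref{eq:ports} with $w=100+j$ and $s=r/2$. The probability that $W_{r/2}\ne0$ at one of these places is at most
$$
\sum_{q\ge2}q\left(3q^{-j/8}+s^wq^{-(s-w)/4}\right),
$$
which tends to 0 as $r\to\infty$. This proves Theorem~\ref{thm:generated}.

\section{Recognizing the arms}\label{s:arms}

Fix the number $r$ of ports, a sufficiently large integer $C=C(r)$, and an arbitrary constant $C'$. The parameter $k$ tends to infinity, and
\begin{equation}\label{eq:param}
\ell=20k,\quad b_i=(1000r)^{i-1}Ck,\quad Cb_r\le n\le C'k,\quad N=n+r\ell+\sum_{i=1}^rb_i.
\end{equation}
An \emph{arm of type $i$} is a rooted graph $B^{\up\ell}$, where $B$ is a decisive graph of the form $T\vee K_{b_i-k}$ with $|T|=k$. We call $B$ the \emph{head} of the arm. A \emph{system of arms} contains one arm of each type $1,\dots,r$. Given such a system and a ported graph $G$ of order $n$, the $N$-vertex graph $G^+$ is obtained by joining each port $u_i$ by an edge to the root of the $i$-th arm.

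Call an $N$-vertex graph $H$ \emph{wild} if $\|A_H-\frac12\one\one^\top\|>N/10$ in the operator norm.

\begin{theorem}\label{thm:arms}
Let $k$ be large, and let $G$ be a ported graph of order $n$ with distinct ports and $\lambda_2(G)\ge0.49n$. Let $H$ be cospectral with $G^+$. If $\lambda_2(G)\ge0.9n$, or if $H$ is not wild, then $H\cong(G')^+$ for some ported graph $G'$ of order $n$, with the same system of arms.
\end{theorem}

Throughout the proof, $\delta=1/(100r)$ and $\nu=r\ell+r+1$. The letter $\eta$ stands for a positive quantity, not always the same, which can be made arbitrarily small by choosing $C$ large in terms of $r$. For example, $\nu\le\eta b_1$ and $N\le(1+\eta)n$.

Let $B_1,\dots,B_r$ be the heads. The edges of $G^+$ outside $G$ and the heads form disjoint paths, whose Laplacian has norm at most 4. Therefore the common spectrum of $G^+$ and $H$ consists of
\begin{itemize}
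\item $\nu$ \emph{low} eigenvalues in $[0,4]$, exactly one of which is zero;
\item for each $i$, a group of $b_i-1$ eigenvalues in $[b_i-k,b_i+4]$, at least $b_i-k-1$ of which are equal to $b_i$;
\item $n-1$ eigenvalues not smaller than $\lambda_2(G)$.
\end{itemize}

\subsection{The cells}

A degree $d$ of $H$ lies within $\sqrt d$ of the spectrum. So $V(H)$ splits into a class $V_0$ of degrees at most 6, classes $V_i$ of degrees within $2k$ of $b_i$, and a class $V_\infty$ of degrees at least $\lambda_2(G)-\sqrt N$. A principal submatrix of $L_H$ has norm at most twice its largest diagonal entry. By interlacing,
$$
|V_0|\le\nu\quad\text{and}\quad|V_0\cup\dots\cup V_i|\le(1+\delta)b_i\ \text{ for }1\le i\le r.
$$
Moreover, $\lambda_2(H[V_\infty])\ge n/4$. Indeed, if $\lambda_2(G)\ge0.9n$, then the complement of $H[V_\infty]$ has maximum degree at most $0.13n$. If $H$ is not wild, then $H[V_\infty]$ has minimum degree at least $0.47n$, and $x^\top A_Hx\le\frac N{10}\|x\|^2$ for $x\perp\one$.

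\begin{claim}\label{cl:cells}
We have $|V_0|=r\ell$. The graph $H-V_0$ has exactly $r+1$ components $B_1',\dots,B_r',G'$. They satisfy $\bigl||B_i'|-b_i\bigr|\le\delta b_i$, and each of them has $\lambda_2\ge b_1/2$.
\end{claim}

\begin{subproof}
Let $\Pi$ be the projection onto the low eigenspace. For $v\in V_i$ of degree $d$, Chebyshev's inequality gives $\Pi_{vv}\le d/(d-4)^2\le(1+\delta)/b_i$. The restriction of a unit low eigenvector to $V_\infty$ is within squared distance $16/n$ of a constant vector, so $\sum_{v\in V_\infty}\Pi_{vv}\le1+16\nu/n$. Hence
$$
\nu=\tr\Pi\le|V_0|+r(1+\delta)^2+1+\eta,
$$
and $|V_0|\ge r\ell$.

Exactly one component $G'$ of $H-V_0$ meets $V_\infty$. A component whose highest class is $V_i$ has at least $b_i-2k-\nu\ge(1-\delta)b_i$ vertices and lies in $V_1\cup\dots\cup V_i$. So there is at most one such component for each $i$, and the number $s$ of components is at most $r+1$.

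In $G^+$, consider $r+1$ functions, each equal to 1 on the core or on one head and decreasing linearly to 0 over the nearest $\ell/2$ edges of the incident paths. They show that $\lambda_{r+1}\le2/(b_1\ell)$. In $H$, the components of $H-V_0$ have minimum degree at least $b_1/2$, and hence diameter $O(1)$. If $x$ vanishes at one chosen vertex in each of them, then $x_v^2\le O(1)\,x^\top L_Hx$ for $v\notin V_0$, and $x_v^2\le(\nu+O(1))\,x^\top L_Hx$ for $v\in V_0$. Thus $\lambda_{s+1}\ge1/(2\nu^2)>2/(b_1\ell)$, and $s=r+1$.

Let $H_0$ be obtained from $H$ by removing all edges that meet $V_0$. The removed graph has Laplacian norm at most $2\nu$, so $\lambda_{\nu+1}(H_0)\ge b_1/2$. Since $H_0$ has $|V_0|+r+1\ge\nu$ components, the remaining assertions follow.
\end{subproof}

The $\nu$ components of $H_0$ will be called \emph{cells}. Let $\cQ$ be the space of vectors constant on each cell, and let $Q$ be the compression of $L_H$ to $\cQ$. Write $\pdet$ for the product of the non-zero eigenvalues.

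\begin{claim}\label{cl:compress}
We have $(1-\eta)\lambda_j(Q)\le\lambda_j(H)\le\lambda_j(Q)\le12$ for $j\le\nu$. Moreover,
$$
\sum_{j\le\nu}\bigl(\lambda_j(Q)-\lambda_j(H)\bigr)\le\eta\quad\text{and}\quad\pdet Q\le(1+\eta)\prod_{j=2}^\nu\lambda_j(H).
$$
\end{claim}

\begin{subproof}
Let $E$ be the signed incidence matrix of the at most $6\nu$ edges meeting $V_0$, so that $L_H=L_{H_0}+E^\top E$. Let $E_1$ and $E_2$ be its restrictions to $\cQ$ and $\cQ^\perp$. Then $Q=E_1^\top E_1$. Its norm is at most 12, because the number of edges leaving a cell is at most 6 times the size of the cell. Put $S=I+\frac4{b_1}E_2E_2^\top$, and note that $\tr(S-I)\le24\nu/b_1\le\eta$. For $x_1\in\cQ$ and $x_2\in\cQ^\perp$, Claim~\ref{cl:cells} gives
\begin{align*}
(x_1+x_2)^\top L_H(x_1+x_2)&\ge\|E_1x_1+E_2x_2\|^2+\tfrac{b_1}2\|x_2\|^2\\
&\ge x_1^\top Q'x_1+\tfrac{b_1}4\|x_2\|^2,
\end{align*}
where $Q'=E_1^\top S^{-1}E_1$. The last step minimizes $\|E_1x_1+E_2x_2\|^2+\frac{b_1}4\|x_2\|^2$ over $x_2$. Therefore $\lambda_j(Q')\le\lambda_j(H)\le\lambda_j(Q)$ for $j\le\nu$. It remains to observe that $Q'\succeq Q/\|S\|$, that $\tr(Q-Q')\le12\tr(S-I)$, and that $\pdet Q'\ge\pdet Q/\det S$. The last inequality holds because a compression of $S^{-1}\preceq I$ has determinant at least $\det S^{-1}$.
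\end{subproof}

The same claim holds for $G^+$, whose cells are the core, the heads, and the $r\ell$ remaining vertices.

\subsection{The shape}

Contract the cells of $H$ and let $t$ be the number of spanning trees of the resulting multigraph. The matrix-tree theorem gives $\pdet Q=tN/(|G'|\prod_i|B_i'|)$. For $G^+$ the corresponding value is $N/(n\prod_ib_i)$. Claims \ref{cl:cells} and \ref{cl:compress} imply that $t\le(1+\eta)(1+\delta)^r<2$. So the contracted multigraph is a tree.

Let $e_0$ be the number of edges inside $V_0$. Up to an error of $\eta$, the traces of $Q$ and $Q^2$ are equal to the integers $\sum_{V_0}\deg v$ and $\sum_{V_0}(\deg v)^2+2e_0$. By Claim~\ref{cl:compress}, these integers are the same as in $G^+$:
$$
\sum_{V_0}\deg v=2r\ell,\qquad\sum_{V_0}(\deg v)^2+2e_0=4r\ell+2r(\ell-1).
$$
The tree has $r\ell+r$ edges, and all of them meet $V_0$. The first equality therefore gives $e_0=r\ell-r$, and then the second shows that all degrees in $V_0$ equal 2. Thus $V_0$ induces $r$ paths, with $\ell_1,\dots,\ell_r$ vertices and $\sum\ell_j=r\ell$, which link the components $B_1',\dots,B_r',G'$ into a tree.

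\begin{claim}\label{cl:sizes}
We have $|B_i'|=b_i$ and $|G'|=n$. The non-zero eigenvalues of $B_i'$ lie in $[b_i-2k,b_i]$, and at least $b_i-k-1-2r$ of them equal $b_i$. Also, $\lambda_2(G')\ge0.48n$.
\end{claim}

\begin{subproof}
The eigenvalues of $H_0$ are now known to be within $4r$ of those of $H$. So $H_0$ has exactly $\sum_{j\le i}(b_j-1)$ eigenvalues in $(0,2b_i]$. Of these, $|B_i'|-1$ belong to $B_i'$, and at most $2\delta b_i$ belong to other cells. Detaching the paths is a perturbation of rank at most $2r$, so $H_0$ has the eigenvalue $b_i$ with multiplicity at least $b_i-k-1-2r$. Hence $B_i'$ has this eigenvalue, which forces $|B_i'|\ge b_i$. Since $\sum_i(|B_i'|-1)\le\sum_i(b_i-1)$, all these inequalities are equalities. Consequently, $B_1',\dots,B_i'$ account for all eigenvalues of $H_0$ in $(0,2b_i]$, for each $i$.
\end{subproof}

\begin{claim}\label{cl:star}
Each path joins $G'$ to one of the $B_i'$ and has at least $\ell/2$ vertices.
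\end{claim}

\begin{subproof}
Identify $\cQ/\bR\one$ with the vectors of $\cQ$ vanishing on $G'$. This preserves the quadratic form of $Q$ and changes squared norms by a factor between $n/N$ and 1. So the non-zero low eigenvalues of $H$ agree, up to factors $1\pm\eta$, with the eigenvalues of the matrix $Q^\circ$ obtained from $Q$ by deleting the row and the column of $G'$.

The inverse of $Q^\circ$ has entries $\sqrt{|X||Y|}\,d(X,Y)$. Here $d(X,Y)$ is the number of common edges of the routes from the cells $X$ and $Y$ to $G'$ in the contracted tree. Let $\Omega$ be its $r\times r$ principal submatrix on $B_1',\dots,B_r'$. The complementary principal submatrix has trace at most $\nu^2\le\eta b_1\ell$. As the whole matrix is positive definite, its $r$ largest eigenvalues are within $\nu^2$ of those of $\Omega$. In $G^+$ the matrix $\Omega$ is diagonal with entries $b_i(\ell+1)$. Therefore, in $H$ its eigenvalues are $(1\pm\eta)b_i\ell$.

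We have $\det\Omega=\prod_ib_i\prod_j(\ell_j+1)$, so $\prod_j(\ell_j+1)=(1\pm\eta)\ell^r$. Since $\sum\ell_j=r\ell$, this is near-equality in the inequality of arithmetic and geometric means, and all $\ell_j$ are $(1\pm\eta)\ell$. If some $B_i'$ were not joined directly to $G'$, we would get $\tr\Omega\ge(1-\eta)\ell\,(b_1+\sum_jb_j)$. This contradicts $\tr\Omega\le(1+\eta)\ell\sum_jb_j$.
\end{subproof}

\subsection{The heads}

Fix $i$ and write $b=b_i$, $B=B_i$, $B'=B_i'$. Root $B'$ at the vertex where its path is attached, and let this path have $\ell'$ vertices. Consider the disc $\Delta=\{z:|z-b|\le b/4\}$.

Remove $B'$ and its path from $H$, and root the remaining graph at the point of attachment. By Claim~\ref{cl:sizes}, this graph has no eigenvalue within $b/4$ of $\Delta$. So its function $R_0$ satisfies $|R_0|\le4/b$ on $\Delta$. Applying $\ell'$ pendant steps gives the function $R_1$ of the graph $H-B'$. Put $\tau_H=1/(1+R_1)$. By \eqref{eq:edge}, the eigenvalues of $H$ in $\Delta$ are the zeros of $P_{B'}(1+\tau_HR_{B'})$, counted with multiplicity.

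For $z\in\Delta$, define $w=w(z)$ by $z=2-w-1/w$ and $|w|>1$. The pendant step has the fixed point $R=1/(w-1)$, for which $1/(1+R)=1-1/w$. By \eqref{eq:contract}, each step multiplies the distance to the fixed point by at most $5/b^2$. As $\ell'\ge10k$,
\begin{equation}\label{eq:tau}
|\tau_H-(1-1/w)|\le b^{-10k}\quad\text{on }\Delta.
\end{equation}
Now regard $w$ as a variable, put $z=2-w-1/w$, and define
$$
\Psi_{B'}(w)=w^bP_{B'}(z)\bigl(1+(1-1/w)R_{B'}(z)\bigr).
$$
Up to sign, this is a monic integer polynomial of degree $2b$. Hence the sums $\sigma_m(B')=\sum w^m(w-1)^2$ over its roots are integers.

\begin{claim}\label{cl:round}
Let $h_m(z)=w(z)^m(w(z)-1)^2$. For $8\le m\le5k$,
$$
\sigma_m(B')=\sum_{\lambda\in\Delta}h_m(\lambda)+o(1),
$$
where $\lambda$ runs over the eigenvalues of $H$.
\end{claim}

\begin{subproof}
Consider first the roots with $|w|>1$ and $z\in\Delta$. By the argument principle and integration by parts, their contribution differs from $\sum h_m(\lambda)$ by
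$$
\pm\frac1{2\pi\mathrm i}\oint_{\partial\Delta}h_m'(z)\log\frac{1+\tau_HR_{B'}}{1+(1-1/w)R_{B'}}\,dz.
$$
On the circle, $|R_{B'}|\le8/b$ and $|h_m'|\le(2b)^{5k+3}$. By \eqref{eq:tau}, the integral is $o(1)$.

The roots with $|w|<b^{-1/4}$ contribute $O(1/b)$. For any other root, $z\notin\Delta$, so $|\tilde R_{B'}(z)|\le8/b$. Also $P_{B'}(z)\ne0$, unless $w=1$. We have
\begin{equation}\label{eq:bracket}
1+(1-1/w)R_{B'}=1+\frac1{b(w-1)}+(1-1/w)\tilde R_{B'},
\end{equation}
and the last term is $o(1)$. Hence $|w-1|\le2/b$, and these roots also contribute $O(1/b)$.
\end{subproof}

The same claim holds for $B$ and $G^+$. Since both sums are integers, $\sigma_m(B)=\sigma_m(B')$ for $8\le m\le5k$. By Claim~\ref{cl:sizes}, both $P_{B'}$ and $P_{B'}R_{B'}$ are divisible by $(z-b)^{b-k-2-2r}$, and likewise for $B$. So each of $\Psi_B$ and $\Psi_{B'}$ has at most $2k+4r+6$ distinct roots. A Vandermonde matrix now shows that every number other than 0 and 1 has the same multiplicity as a root of the two polynomials. By \eqref{eq:bracket}, $w=1$ is a simple root of both. The degrees and leading coefficients agree, and hence $\Psi_B=\Psi_{B'}$.

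Replacing $w$ by $1/w$ does not change $z$. Comparing the two resulting identities, we obtain $P_B=P_{B'}$ and $R_B=R_{B'}$. As $B$ is decisive, $B'\cong B$.

It remains to compare the lengths of the paths. Define $\tau_{G^+}$ like $\tau_H$. The functions $1+\tau_HR_B$ and $1+\tau_{G^+}R_B$ have the same zeros and poles in $\Delta$. They have a pole there and are close to 1 on the boundary, so they have a common zero $\lambda$. Thus $\tau_H(\lambda)=\tau_{G^+}(\lambda)$.

Suppose that $\ell'<\ell$. Undoing $\ell'$ pendant steps, we see that $R_0(\lambda)$ equals the result of at least one pendant step in $G^+$. This gives $|R_0(\lambda)|\ge1/(2b)$. But $R_0$ is taken at a vertex of degree $d\ge0.47n$, whose spectral measure has mass at most $4/d$ below $d/2$. So $|R_0(\lambda)|\le10/n$, a contradiction. Thus every path has at least $\ell$ vertices, and hence exactly $\ell$. Theorem~\ref{thm:arms} is proved.

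\section{Arms that lose no information}\label{s:hash}

We keep the parameters \eqref{eq:param}. The \emph{response} of an arm $A$ is the rational function $\tau=1/(1+R_A)$. If the arms $A_1,\dots,A_r$ have responses $\tau_1(z),\dots,\tau_r(z)$, then taking a Schur complement gives
\begin{equation}\label{eq:total}
P_{G^+}(z)=\Phi_G\bigl(z;\tau_1(z),\dots,\tau_r(z)\bigr)\prod_iP_{A_i}(1+R_{A_i}).
\end{equation}
Let $\cS$ be a set of profiles of $n$-vertex ported graphs. A system of arms \emph{isolates} $\Phi\in\cS$ if no other member of $\cS$ gives the same polynomial \eqref{eq:total}.

An \emph{alphabet} is a set $\cZ$ of at least two connected decisive graphs of the same order $D$ with pairwise different functions $R_Z$. Its \emph{rate} is $\rho=(\log_2|\cZ|)/D$.

\begin{theorem}\label{thm:hash}
Fix an alphabet of rate $\rho$ and put $\gamma=\min(1/50,\rho/(400r))$. Let $k$ be large, and suppose that
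$$
\log_2|\cS|\le\frac{\rho\gamma^2k^3}{1000N}.
$$
Then there are at most $3^{rk}$ systems of arms such that all but $2^{-\rho k/100}|\cS|$ members of $\cS$ are isolated by one of them.
\end{theorem}

\subsection{The construction}

Let $J=\lceil\gamma k\rceil$, and let $d$ be the least multiple of 3 that is at least $N/J+2$. Thus $d\le2N/J$ is bounded. A \emph{pattern} is a sequence $\sigma\in\{0,1,2\}^J$ with at most $J/d$ non-zero entries. A \emph{word} is an element of $\cY=\cZ^{\lfloor k/(40D)\rfloor}$.

\begin{lemma}\label{lem:arms}
For each type, there are arms indexed by a pattern $\sigma$ and a word $y$ whose responses $\tau_{\sigma,y}$ have the following property. For $j\le J$ there is a set $\Theta_j$ of $d$ real numbers, and for each $\beta\in\Theta_j$ there are two different values $\tau^1(\beta),\tau^2(\beta)\in\bR\cup\{\infty\}$, all depending only on $\sigma_1,\dots,\sigma_{j-1}$, such that
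\begin{enumerate}[\rm(a)]
\item the sets $\Theta_1,\dots,\Theta_J$ are disjoint;
\item if $\sigma_j\ne0$ and $\beta\in\Theta_j$, then $\tau_{\sigma,y}(\beta)=\tau^{\sigma_j}(\beta)$;
\item if $\sigma_j=0$ and $\beta\in\Theta_j$, then the map $y\mapsto\tau_{\sigma,y}(\beta)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_g(T)$ be obtained from $T^{\up2}\vee K_g$ by adding a new root adjacent to all vertices except the old root. Adding this vertex amounts to a complementation, a pendant step, and another complementation. So $W_g$ preserves decisiveness by Lemma~\ref{lem:ops}, and $\lambda_2(W_g(T))\ge g$. Let $F$ be the path on $d$ vertices rooted at an end. Define
\begin{gather*}
\Lambda_0(T)=W_3(T),\qquad\Lambda_1(T)=W_{d+2}(T)*F,\qquad\Lambda_2(T)=\Lambda_1(T)^\up,\\
\Lambda_Z(T)=W_{D+2}(T^{\up2D})*Z\quad\text{for }Z\in\cZ.
\end{gather*}
Start with a path rooted at an end. Apply $\Lambda_Z$ for the successive letters $Z$ of $y$, then $W_{t_0}$ for a large constant $t_0=t_0(\cZ)$, then $\Lambda_{\sigma_J},\dots,\Lambda_{\sigma_1}$, and finally two pendant steps. The letters add at most $k/4$ vertices, and the pattern adds at most $11J$. We choose the initial path so that the result $T$ has exactly $k$ vertices. This path has at least $k/2$ vertices, so Lemma~\ref{lem:junction} applies at each use of $*$. Hence $B=T\vee K_{b_i-k}$ is decisive, and $B^{\up\ell}$ is our arm.

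By \eqref{eq:pendant} and \eqref{eq:compl}, each operation transforms $R$ by a M\"obius map whose coefficients are rational functions of $z$. The operation $W_g$ also shifts the argument: $R_{W_g(T)}(z)$ is expressed through $R_T(z-g-1)$. At a non-integer point all these maps are well defined and invertible, with one exception. At a pole of $\phi_Z$ we have $R_{T*Z}=0$ for every $T$, because the residues of $\phi_T$ and $\phi_Z$ have the same sign and cannot cancel.

The poles of $\phi_F$ are the $d$ numbers $\theta=2-2\cos\frac{(2s-1)\pi}{2d+1}$ for $1\le s\le d$. They lie in $(0,4)$ and are not integers, since $3\nmid2d+1$. Let $z-s_j$ be the argument at which the function $R$ of the graph produced by $\Lambda_{\sigma_j}$ enters the response. Then $s_1=b_i-k$ and $s_{j+1}\ge s_j+4$. Put $\Theta_j=\{s_j+\theta\}$, which gives (a).

The orders of the graphs produced by $\Lambda_{\sigma_j},\dots,\Lambda_{\sigma_1}$ are determined by $k$ and $\sigma_1,\dots,\sigma_{j-1}$. Hence, at $\beta=s_j+\theta$, the response is the image of the value $R(\theta)$ after $\Lambda_{\sigma_j}$ under an invertible M\"obius map that depends only on $\sigma_1,\dots,\sigma_{j-1}$. This value is 0 if $\sigma_j=1$ and $1/(1-\theta)$ if $\sigma_j=2$. We obtain (b).

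Now let $\sigma_j=0$. Then all operations are invertible at $\beta$, and after each letter the function $R$ is evaluated at a point $-t$ with $t\ge t_0$. Given two different words, consider the last position at which they differ, with letters $Z$ and $Z'$. It suffices to show that the values of $1/R(-t)$ differ after this position. The function $\phi_Z-\phi_{Z'}$ is non-zero and has a denominator of degree at most $2D$, so
$$
|\phi_Z(-t)-\phi_{Z'}(-t)|\ge ct^{-2D}
$$
for a constant $c=c(\cZ)>0$. The other term in \eqref{eq:pendant} comes from $W_{D+2}(T^{\up2D})$, with two graphs $T$ of the same order. Their values of $R$ lie in $(0,1/t]$. By \eqref{eq:contract}, each of the $2D+2$ pendant steps multiplies the difference by at most $t^{-2}$. By \eqref{eq:compl}, the join and the complementations preserve its absolute value. The pendant step in the complement takes place at distance at least $t$ from the spectra and does not increase the difference. The difference is thus at most $t^{-4D}<ct^{-2D}$, which proves (c).
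\end{proof}

\subsection{One arm}

\begin{lemma}\label{lem:one}
Let $S$ be a set of at most $|\cS|$ pairs $(f,g)$, where $f$ and $g$ are vectors of a fixed length whose entries are real polynomials of degree at most $N$. For each type of arm, there is a word $y$ such that all but $3^JJ2^{\rho k/250}|S|/|\cY|$ pairs in $S$ have the following property: for some pattern $\sigma$, no other pair in $S$ has the same $f+\tau_{\sigma,y}\,g$.
\end{lemma}

\begin{proof}
Put $h=\rho k/500$. Given $\sigma_1,\dots,\sigma_{j-1}$, define for $x=(f,g)$ and $s\in\{1,2\}$ the \emph{symbol}
$$
\varphi_j^s(x)=\bigl(f(\beta)+\tau^s(\beta)g(\beta)\bigr)_{\beta\in\Theta_j},
$$
with $g(\beta)$ as the entry when $\tau^s(\beta)=\infty$. The two symbols together determine $f$ and $g$ on $\Theta_j$. The \emph{$j$-th list} of $x$ consists of all $x'\in S$ with $\varphi_i^{\sigma_i}(x')=\varphi_i^{\sigma_i}(x)$ for all $i<j$ such that $\sigma_i\ne0$. A value of $\varphi_j^s$ is \emph{popular} in a list if it is taken by at least a fraction $2^{-h}$ of that list.

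Assign a sequence $\sigma(x)$ to each $x$ greedily. If, for some $s$, the symbol $\varphi_j^s(x)$ is not popular in the $j$-th list of $x$, then put $\sigma_j=s$. Otherwise put $\sigma_j=0$. Each non-zero entry shrinks the list by a factor greater than $2^h$. So there are at most $(\log_2|S|)/h\le J^2/(2N)\le J/d$ such entries, and $\sigma(x)$ is a pattern.

Fix a pattern $\sigma$ and choose $y$ uniformly at random. Say that two pairs \emph{collide} if they have the same $f+\tau_{\sigma,y}\,g$. By Lemma~\ref{lem:arms}(b), colliding pairs have the same lists.

Consider $x'\in S$ and an index $j$ with $\sigma_j=0$. At most $2^{2h}$ restrictions of a pair to $\Theta_j$ have both symbols popular in the $j$-th list of $x'$. Call $x'$ \emph{unlucky} if, for some such $j$, one of these restrictions differs from that of $x'$ and yet gives the same values of $f+\tau_{\sigma,y}\,g$ on $\Theta_j$. At a pole of $\tau_{\sigma,y}$ we again compare the values of $g$. For a given restriction, this event determines $\tau_{\sigma,y}(\beta)$ at some $\beta\in\Theta_j$, and hence determines $y$ by Lemma~\ref{lem:arms}(c). So $x'$ is unlucky with probability at most $J2^{2h}/|\cY|$.

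Suppose that $\sigma(x)=\sigma$ and that $x$ collides with $x'\ne x$. The sets $\Theta_j$ with $\sigma_j=0$ contain at least $(d-1)J>N$ points in total, so $x$ and $x'$ differ on one of them. There both symbols of $x$ are popular, and therefore $x'$ is unlucky.

Collision is an equivalence relation. In a class with at least two elements, the number of $x$ with $\sigma(x)=\sigma$ is at most the number of unlucky elements. Indeed, one such $x$ makes all the other elements unlucky, and two make the whole class unlucky. Summing over the at most $3^J$ patterns and averaging over $y$, we obtain the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hash}}

We choose the arms in the order $1,\dots,r$. Suppose that the first $i-1$ have been chosen. Substitute their responses into a profile $\Phi$ and multiply by $\prod_{j<i}P_{A_j}(1+R_{A_j})$. The result, which we call the \emph{image} of $\Phi$, has the form $f+\tau_ig$. Here $f$ and $g$ are polynomials in $\tau_{i+1},\dots,\tau_r$, and we view them as vectors of polynomials in $z$ of degree at most $N$. Apply Lemma~\ref{lem:one} to the set of images of the members of $\cS$.

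Suppose that $\Phi$ shares its image with no other member of $\cS$, and that this image is not exceptional in Lemma~\ref{lem:one}. Then one of at most $3^J$ arms of type $i$ keeps the next image of $\Phi$ unshared. After $r$ successful steps, $\Phi$ is isolated.

At most $3^{rJ}\le3^{rk}$ systems of arms occur in this way. For each choice of the earlier arms, an exceptional image stops at most one profile that has not been stopped before. Since $\log_2|\cY|\ge\rho k/41$ and $3^{rJ}\le2^{\rho k/250}$ for large $k$, the fraction of stopped profiles is at most
$$
r\,3^{rJ}J\,2^{\rho k/250}/|\cY|\le2^{-\rho k/100}.
$$
The proof of Theorem~\ref{thm:hash} is complete.

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

For all graphs of order $n$ we have $\log_2|\cS|=\Theta(n^2)$, while $k$ must be a small fraction of $n$. So Theorem~\ref{thm:hash} calls for an alphabet of large rate. We get one by first applying the theorem to a much smaller set of cores.

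\subsection{The first round}

\begin{lemma}\label{lem:alphabet}
There are alphabets of arbitrarily large rate.
\end{lemma}

\begin{proof}
Take $r$ from Theorem~\ref{thm:generated} for $\delta=1/2$, and put $n=Cb_r$ and $m=\lfloor k^{2/3}\rfloor$. For a generated graph $X$ of order $m$ with $r$ distinct ports, let $G$ be the complement of $X$ with $n-m$ isolated vertices added. Then $\lambda_2(G)\ge0.9n$. By Lemma~\ref{lem:profile}, these graphs have at least $2^{\binom m2-1}/m!$ different profiles.

Let $\cS$ consist of the profiles of all ported graphs of order $n$ whose complement has more than $n-m-2r$ components. The orders of these components, each decreased by 1, sum to less than $m+2r$. Hence
$$
|\cS|\le2^{\binom{m+2r}2+m+2r}n^r=2^{\binom m2+O(m)}.
$$
Use the alphabet formed by the two rootings of the path on three vertices, which has rate $1/3$. Theorem~\ref{thm:hash} applies because $m^2=o(k^2)$. As $m\log m=o(k)$, it isolates almost all profiles of our graphs $G$. As $k=o(m^2)$, a single system of arms isolates at least $2^{m^2/3}$ of them. Fix this system and the corresponding graphs $G$.

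Each $G^+$ is determined. Indeed, by Theorem~\ref{thm:arms}, a cospectral graph has the form $(G')^+$. The eigenvalue $n$ has multiplicity at least $n-m$ in $G$ and does not occur in the arms. Attaching the arms is a perturbation of rank $r$, so $n$ has multiplicity at least $n-m-2r$ in $G'$. This means that $\Phi_{G'}\in\cS$. By isolation, $\Phi_{G'}=\Phi_G$, and Lemma~\ref{lem:profile} gives $G'\cong G$ as ported graphs.

Let $v_i$ be the neighbor of the head $B_i$ on its path. The function $R$ at a vertex of degree 2 in $G^+$ gives, through its third moment, the sum of the degrees of the two neighbors. This sum singles out $v_i$. Hence $G^+$ rooted at $v_i$ is decisive. Denote its function $R$ by $R_i$.

We claim that every eigenvalue $\lambda$ of $G^+$ is a pole of some $R_i$, or an eigenvalue of some $L_{B_i}+ee^\top$, or equal to $n$. Suppose that the first two options fail. Then a $\lambda$-eigenvector vanishes at all $v_i$ and on all heads. By the eigenvalue equation, it vanishes along the paths and at the ports. It is therefore a non-constant eigenvector of $G$, and so an eigenvector of $\overline G$ with eigenvalue $n-\lambda$. Since $X$ is generated, it vanishes on $X$, and $\lambda=n$.

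Thus $(R_1,\dots,R_r)$ determines a set of $O(k)$ numbers that contains the spectrum of $G^+$, and it leaves only $2^{O(k)}$ possibilities for this spectrum. Our graphs $G^+$ have pairwise different spectra. It follows that some $R_i$ takes at least $2^{m^2/(4r)}$ different values. One graph for each value gives an alphabet of order $N=O(k)$ and rate $\Omega(k^{1/3})$.
\end{proof}

\subsection{The second round}

Let $\varepsilon,\delta>0$, where we may assume that $\varepsilon$ is small. Take $r$ from Theorem~\ref{thm:generated}. Given $N$, put $k=\lfloor\kappa N\rfloor$ and define $n$ by \eqref{eq:param}, with a constant $\kappa>0$ so small that $n\ge(1-\varepsilon)N$ and $n\ge Cb_r$. Let $\cS$ be the set of all profiles of ported graphs of order $n$. There are $(1+o(1))2^{\binom n2}/n!$ unlabeled graphs of this order \cite{HP}, so
$$
|\cS|\le2n^r2^{\binom n2}/n!.
$$
By Lemma~\ref{lem:alphabet}, we can fix an alphabet whose rate $\rho$ is large enough for Theorem~\ref{thm:hash} to apply to $\cS$.

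Let $G$ be the subgraph of the random graph $G(N,1/2)$ induced on its first $n$ vertices, with ports as in Theorem~\ref{thm:generated}. With probability at least $1-\delta-o(1)$, it is generated and has $\lambda_2(G)\ge0.49n$. The latter holds because its degrees are $n/2+o(n)$ and its second adjacency eigenvalue is $o(n)$.

By Lemma~\ref{lem:profile}, the profile of a generated graph is shared by at most $n!$ labeled graphs. So the probability that $G$ is generated and its profile is not isolated by any of the systems from Theorem~\ref{thm:hash} is at most $2n^r2^{-\rho k/100}=o(1)$.

Chernoff's bound and a union bound over a net of the unit sphere show that at most $2^{\binom N2-cN^2}$ labeled graphs are wild, for an absolute constant $c>0$. For a given system of arms, a wild graph is cospectral with $G^+$ for at most one isolated profile $\Phi_G$. Hence the probability that $G$ is generated and, for some system isolating $\Phi_G$, the graph $G^+$ has a wild mate is at most
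$$
3^{rk}\,n!\,2^{\binom N2-cN^2-\binom n2}=o(1),
$$
provided that $\varepsilon<c/2$.

So, with probability at least $1-\delta-o(1)$, the graph $G$ is generated, has $\lambda_2(G)\ge0.49n$, and admits a system of arms that isolates $\Phi_G$ and for which $G^+$ has no wild mate. Let $H$ be cospectral with this $G^+$. Theorem~\ref{thm:arms} gives $H\cong(G')^+$ with the same arms. Isolation gives $\Phi_{G'}=\Phi_G$, and Lemma~\ref{lem:profile} shows that $G'\cong G$ as ported graphs. Thus $H\cong G^+$, and $G^+$ is determined.

The graph $G^+$ differs from $G(N,1/2)$ only in edges incident to the last $N-n\le\varepsilon N$ vertices. Since $\delta$ was arbitrary, Theorem~\ref{thm:main} follows.

\end{document}
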